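\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bn}{\mathbf n}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mean field equation with two positive intensities]
{The mean field equation with two positive intensities: sharp blow-up
classification, degree and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field equation for point vortices of intensities $1$ and
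$a\in(0,1)$ on a closed surface.

We first prove that every blow-up point is simple, which removes from the list of
Jevnikar and Yang the local masses they expected not to occur. We also show that all
the points at which both species concentrate carry the same mass. Solutions are
therefore compact outside an explicit locally finite union of curves in the parameter
plane.

We then compute the Leray--Schauder degree outside these curves and deduce that the
classification is optimal. On surfaces of positive genus we prove existence for all
parameters outside the curves.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
-\Delta u=\rho_1\left(\frac{h_1e^{u}}{\int_Mh_1e^{u}}-1\right)
+a\rho_2\left(\frac{h_2e^{au}}{\int_Mh_2e^{au}}-1\right),\qquad \int_Mu=0.
\end{equation}
Here $(M,g)$ is a closed connected orientable surface of area $1$ and Euler
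characteristic $\chi$, the weights $h_1,h_2$ are smooth and positive, $a\in(0,1)$, and
$\rho=(\rho_1,\rho_2)\in[0,\infty)^2$. In Onsager's theory of turbulence
\cite{ons,sa-su}, $u$ is the stream function of a gas of vortices whose intensities are
distributed according to a probability measure supported on $\{a,1\}$.

For $\rho_2=0$ one recovers the standard mean field equation. In that case each blow-up
point has mass $8\pi$ and solutions are compact for $\rho_1\notin8\pi\N$
\cite{bm,li-sha,li}. Chen and Lin \cite{chen-lin} proved that the Leray--Schauder degree
is
\begin{equation}\label{CL}
d_{(\rho_1,0)}=\sum_{0\le n<\rho_1/8\pi}b_n,\qquad b_n=(-1)^n\binom{\chi}{n},
\end{equation}
for $0<\rho_1\notin8\pi\N$, and Djadli \cite{dja} obtained a solution for all these
values.

With two species the local masses $(m_1,m_2)$ are no longer quantized. Ohtsuka,
Ricciardi and Suzuki \cite{ors} showed that they satisfy
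\begin{equation}\label{parabola}
(m_1+am_2)^2=8\pi(m_1+m_2).
\end{equation}
In terms of $s=(m_1+am_2)/2\pi$, the nonzero nonnegative solutions of \eqref{parabola}
are
\[
\gamma(s)=\frac{\pi s}{2(1-a)}\,(4-as,\ s-4),\qquad 4\le s\le\frac4a .
\]
We set
\[
P_1=\gamma(4)=(8\pi,0),\qquad P_2=\gamma\Big(\frac4a\Big)=\Big(0,\frac{8\pi}{a^2}\Big),
\qquad s_a=\max\Big\{4,\frac4a-4\Big\}.
\]
As $s$ runs over $[s_a,4/a]$, the first component of $\gamma(s)$ decreases strictly from
$8\pi$ to $0$. The interval $(s_a,4/a)$ is the one found by Poliakovsky and Tarantello
\cite{pt} for entire solutions. For radial solutions in a disk see \cite{ri-ta}.

The closest earlier work is that of Jevnikar and Yang \cite{jy}. By their main theorem a
local mass is either $P_1$, or $\gamma(s)$ with $s\in[s_a,4/a]$, or, when $a<\frac12$, a
solution $(8\pi m,\eta_m)$ of \eqref{parabola} with an integer $m\ge2$. They expect that
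the last case does not occur, and they postpone the question whether the intermediate
masses $\gamma(s)$ are attained. They derive compactness and existence for
\begin{equation}\label{old}
a<\frac12,\qquad \rho_1\notin8\pi\N,\qquad \rho_2<\frac{8\pi}{a^2}-\frac{16\pi}{a},
\end{equation}
after an earlier result on planar domains in \cite{rtzz}. Under \eqref{old} the second
species cannot concentrate, and we know of no compactness theorem for \eqref{eq} in a
larger supercritical range. One can view \eqref{eq} as a Liouville system, but its
matrix has rank one, whereas the theory of Lin and Zhang \cite{lin-zh} needs, among
other things, an invertible matrix.

To state our main result, put $a_1=1$, $a_2=a$. For solutions $u_k$ of \eqref{eq} with
parameters $\rho_k$ we write
\begin{equation}\label{dens}
f_{i,k}=\rho_{i,k}\frac{h_ie^{a_iu_k}}{\int_Mh_ie^{a_iu_k}}=h_ie^{a_iu_k-c_{i,k}},
\qquad i=1,2 .
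\end{equation}
This defines the constants $c_{i,k}$, with $c_{i,k}=+\infty$ if $\rho_{i,k}=0$.

\begin{theorem}\label{th:blow-up}
Let $a\in(0,1)$ and let $u_k$ solve \eqref{eq} with $\rho_k\to\rho\in[0,\infty)^2$.
Along a subsequence one of the following holds.
\begin{enumerate}
\item (compactness) $u_k$ converges in $C^2(M)$.
\item (blow-up) There are a finite set $S\neq\emptyset$, vectors
$m(p)=(m_1(p),m_2(p))$ and $r_2\in L^1(M)$ such that, as measures,
\[
f_{1,k}\rightharpoonup\sum_{p\in S}m_1(p)\delta_p,\qquad
f_{2,k}\rightharpoonup r_2+\sum_{p\in S}m_2(p)\delta_p ,
\]
with the following properties.
\begin{itemize}
\item[(a)] Each $p\in S$ is simple: there are $x_k\to p$ such that
$d(x,x_k)^2f_{i,k}(x)\le C$ in a fixed neighborhood of $p$, for $i=1,2$.
\item[(b)] There is a single $s\in[s_a,4/a]$ such that
\[
m(p)\in\{P_1,\ P_2,\ \gamma(s)\}\qquad\text{for all }p\in S.
\]
\item[(c)] $r_2=0$, unless $a<\frac12$ and $m(p)=P_1$ for all $p\in S$.
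\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
By (b) we always have $m_1(p)\le8\pi$, so the masses $(8\pi m,\eta_m)$ with $m\geq2$ do
not occur. That the first species leaves no residual is known, see \cite{jy,rtzz}.
\end{remark}

\begin{remark}
It matters that $s$ is independent of $p$. The sums $\gamma(s)+\gamma(s')$ cover an open
set, so a list of local masses alone cannot give compactness for generic $\rho$.
\end{remark}

The proof has two steps. First we show that a rescaled limit has at most one atom, by
playing the Pohozaev identity against the isoperimetric inequality. For smooth entire
solutions this use of isoperimetry goes back to Ding's lemma in \cite{chen-li} and to
Chanillo and Kiessling \cite{ck}. Then we show that $s$ is determined by the limit of
$c_{2,k}/c_{1,k}$, which does not depend on the point. Distinct blow-up points are
compared in a similar spirit in \cite{lin-zh}.

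For integers $n_1,n_2\ge0$ and $n_3\ge1$ let $\bn=(n_1,n_2,n_3)$,
$|\bn|=n_1+n_2+n_3$, and
\[
\Gamma_\bn=\big\{n_1P_1+n_2P_2+n_3\gamma(s):\ s_a\le s\le4/a\big\}.
\]
This arc of parabola is a graph over $8\pi n_1\le\rho_1\le8\pi(n_1+n_3)$. The
\emph{critical set} is the locally finite union
\[
\Lambda=\bigcup_\bn\Gamma_\bn\quad\text{if }a\ge\tfrac12,\qquad
\Lambda=\big(8\pi\N\times[0,\infty)\big)\cup\bigcup_\bn\Gamma_\bn\quad
\text{if }a<\tfrac12 .
\]

\begin{theorem}\label{th:comp}
For $\rho$ in a compact subset of $[0,\infty)^2\setminus\Lambda$, the solutions of
\eqref{eq} form a compact subset of $C^2(M)$.
\end{theorem}

The Leray--Schauder degree $d_\rho$ of \eqref{eq} is thus defined and locally constant
outside $\Lambda$. The next formula determines it in every component.

\begin{theorem}\label{th:degree}
Let $\rho\notin\Lambda$ with $0<\rho_1\notin8\pi\N$. Then
\begin{equation}\label{degree}
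d_\rho=\sum_{0\le n<\rho_1/8\pi}b_n
+\sum_{\bn}(-1)^{n_3-1}\frac{|\bn|!}{n_1!\,n_2!\,n_3!}\,b_{|\bn|},
\end{equation}
where the second sum is over those $\bn$ for which $\Gamma_\bn$ meets
$\{\rho_1\}\times[0,\rho_2]$.
\end{theorem}

Degree jumps are usually computed from sharp expansions of bubbling solutions, as in
\cite{chen-lin} or, for the $SU(3)$ Toda system, in \cite{llwyz}. Here we deform the
nonlinearity around each bubble separately until only \eqref{CL} is needed. The jumps
show that Theorem~\ref{th:blow-up}(b) is optimal.

\begin{corollary}\label{cor:sharp}
Let $h_1,h_2$ be any smooth positive weights, let $s\in[s_a,4/a]$, and suppose
$b_{|\bn|}\ne0$, which holds for every $\bn$ if $M$ has genus at least two. Then some
sequence of solutions of \eqref{eq} blows up at exactly $|\bn|$ points: $n_1$ of mass
$P_1$, $n_2$ of mass $P_2$ and $n_3$ of mass $\gamma(s)$.
\end{corollary}

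The terms of \eqref{degree} have both signs, so for existence we turn to the functional
\[
J_\rho(u)=\frac12\int_M|\nabla u|^2-\sum_{i=1}^2\rho_i\log\int_Mh_ie^{a_iu},
\qquad u\in\mathring H^1(M).
\]
The Moser--Trudinger inequality for $J_\rho$ \cite{sw,ri-su} singles out the region
\begin{equation}\label{C}
\cC=\Big\{m\in[0,\infty)^2:\ m_1\le8\pi,\ \ m_2\le\frac{8\pi}{a^2},\ \
(m_1+am_2)^2\le8\pi(m_1+m_2)\Big\}.
\end{equation}
Let $n(\rho)$ be the largest $n\geq0$ for which there exist
\begin{equation}\label{split}
m^1,\dots,m^n\in[0,\infty)^2\setminus\cC\qquad\text{with}\qquad m^1+\dots+m^n\le\rho .
\end{equation}

\begin{theorem}\label{th:exist}
Let $a\in(0,1)$ and $\rho\in(0,\infty)^2\setminus\Lambda$. If $M$ has positive genus,
then \eqref{eq} has a solution. The same is true on the sphere if \eqref{split} holds,
with $n=n(\rho)$, for a tuple $(m^1,\dots,m^n)$ with an odd number of distinct
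rearrangements, for instance a constant tuple.
\end{theorem}

\begin{remark}
Assume \eqref{old}. Then $\rho\notin\Lambda$, and a vector $m\le\rho$ lies outside $\cC$
exactly when $m_1>8\pi$, so we may take $m^j=(\rho_1/n,0)$. Hence
Theorems~\ref{th:comp} and~\ref{th:exist} contain the compactness and existence theorems
of \cite{jy}, on every surface. We do not decide existence on the sphere when the parity
condition fails and $d_\rho=0$. Nor do we claim that every point of $\Lambda$ beyond
those in Corollary~\ref{cor:sharp} is a blow-up parameter.
\end{remark}

Section~\ref{sec:blow-up} contains the proofs of Theorems~\ref{th:blow-up}
and~\ref{th:comp}. Theorem~\ref{th:degree} and Corollary~\ref{cor:sharp} are proved in
Section~\ref{sec:degree}, and Theorem~\ref{th:exist} in Section~\ref{sec:var}.

\medskip
\begin{center}\textbf{Notation}\end{center}
\medskip

We write $\N=\{1,2,\dots\}$, and $\mathring H^1(M)$ for the $H^1$ functions with zero
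mean. Inequalities between vectors are componentwise. The Green function with zero mean
is $G(x,y)=-\frac1{2\pi}\log d(x,y)+O(1)$, and $\cG\mu=\int_MG(\cdot,y)\,d\mu(y)$. We
abbreviate $\mu(\{p\})$ to $\mu(p)$. Constants $C$ may change from line to line, and
subsequences are not relabeled. Finally,
\[
\theta_a(s)=\frac{as-2}{s-2},\qquad s>2 .
\]
For $a<1$ this function is strictly increasing, and it is positive for $s>s_a$.

\section{Blow-up analysis}\label{sec:blow-up}

In view of Section~\ref{sec:degree} we work in a setting slightly wider than \eqref{eq}.
Let $u_k$ be continuous functions with
\begin{equation}\label{general}
u_k=\cG f_k,\qquad 0\le f_k\le C(1+e^{u_k}),\qquad \int_Mf_k\le C_0,\qquad
f_k\rightharpoonup\mu ,
\end{equation}
and let $S=\{p:\mu(p)\ge4\pi\}$. We recall the argument of Brezis and Merle \cite{bm}.
Near a point outside $S$, Jensen's inequality in $u_k=\cG f_k$ bounds $e^{u_k}$ in $L^q$
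for some $q>1$. Hence $f_k$ is locally bounded in $M\setminus S$ and $u_k\to\cG\mu$ in
$C^1_{loc}(M\setminus S)$. For $p\in S$ we have
\begin{equation}\label{fatou}
\cG\mu\ge-\frac{\mu(p)}{2\pi}\log d(\cdot,p)-C,\qquad\text{and so}\qquad
\int_{B_r(p)}e^{u_k}\to\infty\quad\text{for all }r>0,
\end{equation}
by Fatou's lemma.

Fix $p\in S$ and assume that, in a fixed neighborhood of $p$,
\begin{equation}\label{local}
f_k=f_{1,k}+af_{2,k},\qquad f_{i,k}=h_ie^{a_iu_k-c_{i,k}},\qquad
c_{i,k}\in[-C,+\infty].
\end{equation}
Solutions of \eqref{eq} satisfy this, the lower bound on $c_{i,k}$ being Jensen's
inequality. We also allow the exponent $a_2$ in \eqref{local} to be a sequence in
$(0,1]$ with limit $a\in(0,1]$. This affects none of the arguments and we do not show it
in the notation. By \eqref{fatou}, $c_{1,k}\to\infty$. Let $m_i$ be the mass at $p$ of
the weak limit of $f_{i,k}$.

Choose isothermal coordinates on a disk $B_2$ centered at $p$, whose closure lies in the
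above neighborhood and contains no other point of $S$. Absorb the conformal factor into
$h_i$, extend $f_{i,k}$ by zero outside $B_2$, and let
$w_k=-\frac1{2\pi}\log|\cdot|*f_k$. Then $u_k-w_k$ converges in $C^1(\overline B_1)$, so
\begin{equation}\label{V}
f_{i,k}=V_{i,k}\,e^{a_iw_k-c_{i,k}}\ \text{ in }B_1,\qquad
V_{i,k}\to V_i>0\ \text{ in }C^1(\overline B_1).
\end{equation}

We shall use \emph{rescaled limits}. Given $x_k\to0$ and $\e_k\to0$, let
$\tilde f_{i,k}(y)=\e_k^2f_{i,k}(x_k+\e_ky)$,
$\tilde f_k=\tilde f_{1,k}+a\tilde f_{2,k}$ and
\[
\tilde w_k(y)=\frac1{2\pi}\int_{\R^2}\log\frac{1+|z|}{|y-z|}\,\tilde f_k(z)\,dz .
\]
By \eqref{V}, $\tilde f_{i,k}=\lambda_{i,k}\tilde V_{i,k}e^{a_i\tilde w_k}$ with
constants $\lambda_{i,k}\ge0$ and $\tilde V_{i,k}\to1$ in $C^1_{loc}(\R^2)$. Since
$\tilde w_k\ge-C\log(1+|y|)$, the mass bound gives $\lambda_{i,k}\le C$. So the
Brezis--Merle argument applies again. There is a finite set $Q$, outside which
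$\tilde f_k$ is locally bounded and $\tilde w_k\to w$ in $C^1_{loc}$, such that vaguely
\begin{equation}\label{nu}
\tilde f_{i,k}\rightharpoonup\nu_i=\lambda_ie^{a_iw}dy+\sum_{q\in Q}\nu_i(q)\delta_q,
\qquad -\Delta w=\nu:=\nu_1+a\nu_2 ,
\end{equation}
and $\nu(q)\ge4\pi$ on $Q$. The measures $\nu_i$ are finite, while $e^w$ is not
integrable near a point of $Q$. Hence $\lambda_1=0$ if $Q\ne\emptyset$.

We begin with the Pohozaev identity, obtained by symmetrization as in \cite{ors}. See
\cite{clz} for a similar choice of test fields.

\begin{lemma}\label{le:poh}
The pair $(m_1,m_2)$ satisfies \eqref{parabola}. For every rescaled limit, so do
$(\nu_1(\R^2),\nu_2(\R^2))$ and $(\nu_1(q),\nu_2(q))$, $q\in Q$.
\end{lemma}

\begin{proof}
For $X\in C_c^\infty(B_1,\R^2)$ let $K_X(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$.
Integrating by parts in \eqref{V} and symmetrizing $\int f_kX\cdot\nabla w_k$, we find
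\begin{equation}\label{sym}
\sum_i\int\big(\dv X+X\cdot\nabla\log V_{i,k}\big)f_{i,k}
=\frac1{4\pi}\iint K_X(x,y)f_k(x)f_k(y).
\end{equation}
The same identity holds for the rescaled functions. The kernel $K_X$ is bounded by the
Lipschitz constant of $X$, is continuous off the diagonal, and tends to zero at infinity
in $\R^4$. Suppose that near each atom $q$ of the limit, $X$ has the form $t_qx+v_q$
with $t_q\in\R$. Then $K_X$ extends by the constant $t_q$ near $(q,q)$. The rest of the
diagonal is a null set for the limiting product measure, so we may pass to the limit in
\eqref{sym}. For a rescaled limit we get
\[
\int\dv X\,d(\nu_1+\nu_2)=\frac1{4\pi}\iint K_X\,d\nu\,d\nu .
\]
Take $X=\zeta((x-q)/r)(x-q)$, where $\zeta$ is a cut-off function equal to $1$ near $0$.
These fields are uniformly Lipschitz, and they have the required form for small and for
large $r$. By dominated convergence, $r\to0$ gives \eqref{parabola} for the masses at
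$q$, and $r\to\infty$ (with any center) gives it for the total masses. The limit $r\to0$
also applies without rescaling, since the term containing $V_i$ is $O(r)$.
\end{proof}

\begin{lemma}\label{le:iso}
In a rescaled limit $Q$ has at most one point. If $Q=\emptyset$, then
$\nu_1(\R^2)\le8\pi$.
\end{lemma}

\begin{proof}
Let $\tau=\int_{\R^2}\lambda_2e^{aw}$ and $\beta=\nu(\R^2)-a\tau\geq0$. We claim that
\begin{equation}\label{iso}
(\beta+a\tau)^2-\beta^2\ge8\pi\tau .
\end{equation}
We may assume $\tau>0$.

First, $w(y)\to-\infty$ as $|y|\to\infty$. Indeed, on $B_1(y)$ write $w=w'+w''$, where
$w'\ge0$ solves $-\Delta w'=\nu$ with zero boundary values. As $\nu(B_1(y))\to0$, the
Brezis--Merle inequality bounds $e^{w'}$ in $L^2$. The function $e^{aw''}\le e^{aw}$ is
subharmonic and its integral tends to zero, so $\sup_{B_{1/2}(y)}w''\to-\infty$. Then
$\Delta w'$ is bounded in $L^2(B_{1/2}(y))$, whence $w'(y)\le C$.

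The sets $\Omega_t=\{w>t\}$ are therefore bounded, and they contain $Q$. Let
$\tau(t)=\int_{\Omega_t}\lambda_2e^{aw}$. For almost every $t$, Sard's theorem, the
divergence theorem and the coarea formula give
\[
\int_{\partial\Omega_t}|\nabla w|=\nu(\Omega_t)\le\beta+a\tau(t),\qquad
-\tau'(t)\ge\lambda_2e^{at}\int_{\partial\Omega_t}\frac1{|\nabla w|}.
\]
By the Cauchy--Schwarz and isoperimetric inequalities,
\[
-\tau'(t)\big(\beta+a\tau(t)\big)\ge4\pi\lambda_2e^{at}|\Omega_t| .
\]
Since $\tau(t)$ is monotone, integration over $\R$ yields
$\beta\tau+\frac a2\tau^2\ge4\pi\tau/a$. This is \eqref{iso}.

By Lemma~\ref{le:poh}, $(\beta+a\tau)^2=8\pi(\nu_1+\nu_2)(\R^2)$. So \eqref{iso} becomes
\begin{equation}\label{iso2}
\beta^2\le8\pi\big((\nu_1+\nu_2)(\R^2)-\tau\big).
\end{equation}
If $Q=\emptyset$, then $\beta=\nu_1(\R^2)$ and \eqref{iso2} reads $\beta^2\le8\pi\beta$.
If $Q\ne\emptyset$, then $\lambda_1=0$, and by Lemma~\ref{le:poh} at each atom
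\eqref{iso2} reads
\[
\Big(\sum_{q\in Q}\nu(q)\Big)^2\le\sum_{q\in Q}\nu(q)^2 .
\]
Thus $Q$ is a single point.
\end{proof}

From now on $x_k$ is a maximum point of $w_k$ in $\overline B_1$. Then $x_k\to0$.

\begin{proposition}\label{pr:simple}
We have $|x-x_k|^2f_k(x)\le C$ and $|x-x_k|\,|\nabla w_k(x)|\le C$ in $B_1$.
\end{proposition}

\begin{proof}
Suppose $\e_k^2f_k(y_k)\to\infty$, where $\e_k=|y_k-x_k|$. Then $y_k\to0$, and
$f_k(y_k)\le Cf_k(x_k)$ by \eqref{V}. After rescaling by $\e_k$ around $x_k$, the
densities $\tilde f_k$ tend to infinity both at the origin and at points of the unit
circle. So $Q$ has at least two points, against Lemma~\ref{le:iso}.

For the gradient, use $|\nabla w_k(x)|\le\int f_k(y)|x-y|^{-1}dy$. Apply the first
estimate where $|y-x|\le|x-x_k|/2$, and the mass bound elsewhere.
\end{proof}

For $t\ge1$ let $v_k(t)$ be the average of $w_k$ on $\partial B_{e^{-t}}(x_k)$, and let
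\[
\phi_{i,k}(t)=a_iv_k(t)-c_{i,k}-2t .
\]
We have $v_k(1)=O(1)$ and
\begin{equation}\label{slope}
v_k'(t)=\frac1{2\pi}\int_{B_{e^{-t}}(x_k)}f_k ,
\end{equation}
so $\phi_{i,k}$ is concave. By Proposition~\ref{pr:simple}, $w_k$ has bounded
oscillation on these circles. Hence $|x-x_k|^2f_{i,k}(x)$ is comparable to
$e^{\phi_{i,k}(t)}$ for $|x-x_k|=e^{-t}$, and $\phi_{i,k}\le C$. The next lemma says
that a concentrating species lives at a single scale.

\begin{lemma}\label{le:scale}
If $m_i>0$, there are $t_{i,k}\to\infty$ such that
\begin{equation}\label{decay}
\phi_{i,k}(t_{i,k})\ge-C,\qquad
\phi_{i,k}(t)\le C-C^{-1}|t-t_{i,k}|\quad\text{for }t\ge1 .
\end{equation}
In particular $c_{i,k}\to\infty$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{i,k}$. For an interval $I$ let $\sigma(I)$ be the mass of $f_{i,k}$ in
$\{-\log|x-x_k|\in I\}$. It is comparable to $\int_Ie^\phi$, and by \eqref{slope} it is
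at most $C\operatorname{osc}_I\phi'$. Split $[T,\infty)$ into the intervals where
$\phi'>\e$, $|\phi'|\le\e$ and $\phi'<-\e$. This gives
\[
\sigma([T,\infty))\le C\e+\frac C\e\sup_{t\ge T}e^{\phi(t)} .
\]
For fixed $T$ the left side is at least $m_i-o(1)$. Fixing $\e$ small, we get
$\sup_{t\ge T}\phi\ge-C$ for large $k$, with $C$ independent of $T$. A diagonal argument
gives $t_{i,k}\to\infty$ with $\phi(t_{i,k})\geq-C$.

Since $\int e^\phi\le C$, the interval $\{\phi\ge\phi(t_{i,k})-1\}$ has bounded length.
Concavity and $\phi\le C$ now give the linear decay. Taking $t=1$ gives the last
assertion.
\end{proof}

Let $s=(m_1+am_2)/2\pi$. By Lemma~\ref{le:poh}, $s=4$ if $a=1$, while $s\in[4,4/a]$ and
$(m_1,m_2)=\gamma(s)$ if $a<1$.

\begin{proposition}\label{pr:types}
Let $a<1$ and $\vartheta=\lim c_{2,k}/c_{1,k}\in[0,\infty]$. One of the following holds:
\begin{itemize}
\item[(i)] $s=4$ and $\vartheta\ge\theta_a(s)$;
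\item[(ii)] $s=\frac4a-4>4$ and $\vartheta\le\theta_a(s)$;
\item[(iii)] $s_a<s<\frac4a$ and $\vartheta=\theta_a(s)$;
\item[(iv)] $s=\frac4a$ and $\vartheta\le\theta_a(s)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $t_k=\min\{t_{i,k}:m_i>0\}$. By \eqref{slope} and \eqref{decay}, for every $\e>0$
there is $T$ such that $|v_k'-s|<\e$ on $[T,t_k-T]$ for large $k$. Since $v_k'$ is
bounded, $v_k(t_k)=(s+o(1))t_k$. From $\phi_{i,k}(t_k)\le C$ we obtain
\begin{equation}\label{heights}
c_{i,k}\ge(a_is-2+o(1))\,t_k,\qquad i=1,2 .
\end{equation}
Equality holds if $m_i>0$ and $t_{i,k}-t_k$ is bounded, because then
$\phi_{i,k}(t_k)=O(1)$. If $m_2=0$ this gives (i), and if $m_1=0$ it gives (iv).

Assume now $m_1,m_2>0$, that is, $4<s<4/a$. In this range $m_1\le8\pi$ is equivalent to
$s\ge\frac4a-4$, and $m_1=8\pi$ to $s=\frac4a-4$. Along a subsequence there are three
cases.

If $t_{1,k}-t_{2,k}$ is bounded, rescale by $e^{-t_k}$ around $x_k$. By \eqref{decay}
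and Proposition~\ref{pr:simple}, $Q=\emptyset$ and $\nu_i(\R^2)=m_i$. Lemma~\ref{le:iso}
gives $m_1\le8\pi$. Equality holds in \eqref{heights} for both indices, so we are in
case (ii) or (iii).

If $t_{1,k}-t_{2,k}\to+\infty$, rescale by $e^{-t_{1,k}}$. By \eqref{decay}, $\nu_2=0$
and $\nu_1(\R^2)=m_1$. Lemma~\ref{le:poh} gives $m_1=8\pi$. Equality holds in
\eqref{heights} for $i=2$, so we are in case (ii).

If $t_{2,k}-t_{1,k}\to+\infty$, rescaling by $e^{-t_{2,k}}$ gives in the same way
$m_2=8\pi/a^2$. This means $s=4/a$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blow-up}]
If $S=\emptyset$, elliptic estimates give the first alternative. Let $S\ne\emptyset$.
Since $c_{1,k}\to\infty$, the limit of $f_{1,k}$ is supported in $S$. Part (a) is
Proposition~\ref{pr:simple}.

For (b), note that $\vartheta$ is the same at all points of $S$. As $\theta_a$ is
strictly increasing, all points of type (iii) have the same $s$. If there is such a
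point, then $\vartheta>\theta_a(s_a)$ and there is no point of type (ii).

For (c), suppose $r_2\ne0$. Then $c_{2,k}$ is bounded, so $m(p)=P_1$ for all $p\in S$ by
Lemma~\ref{le:scale}. By \eqref{fatou}, $r_2\ge C^{-1}d(\cdot,p)^{-4a}$, and
integrability forces $a<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
We show that blow-up implies $\rho\in\Lambda$. If $a<\frac12$ and all masses equal
$P_1$, then $\rho_1\in8\pi\N$. Otherwise $r_2=0$, so $\rho=\sum_{p}m(p)$. This sum lies
on some $\Gamma_\bn$ by (b), because $P_2=\gamma(4/a)$, and $P_1=\gamma(s_a)$ when
$a\ge\frac12$.
\end{proof}

In the next section we also need blow-up points to stay uniformly apart.

\begin{lemma}\label{le:sep}
Fix $a\in(0,1)$. Assume \eqref{general}, with $\mu$ supported in $S$. Assume that
\eqref{local} holds near each point of $S$, with constants $c_{i,k}$ and an exponent in
$[a,1]$ that may depend on the point. Then distinct points of $S$ are at distance at
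least $\delta_0=\delta_0(M,g,h_1,h_2,a,C_0)>0$.
\end{lemma}

\begin{proof}
Take $X$ constant near $0$ in \eqref{sym}. In the limit
$\sum_im_i\nabla\log V_i(0)=0$, where $V_i=h_ie^{a_iH}$ and
$H=\cG\mu+\frac{\mu(p)}{2\pi}\log|x|$. We may take all charts from a fixed finite atlas,
up to translations and dilations. Then
\begin{equation}\label{balance}
\Big|\sum_{q\in S\setminus\{p\}}\mu(q)\nabla_xG(p,q)\Big|\le C_1\qquad
\text{for all }p\in S,
\end{equation}
where $C_1$ depends only on the listed data.

Suppose that, in a sequence of configurations satisfying \eqref{balance}, a maximal
cluster $S'$ of two or more points collapses to one point. In an isothermal chart,
\[
\sum_{q\in S'\setminus\{p\}}\mu(q)\frac{p-q}{|p-q|^2}=O(1),\qquad p\in S'.
\]
Fix $p'\in S'$, multiply by $\mu(p)(p-p')$ and sum over $p\in S'$. We find
$\sum_{p\ne q\in S'}\mu(p)\mu(q)=o(1)$, which contradicts $\mu(p)\ge4\pi$.
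\end{proof}

\section{Degree counting}\label{sec:degree}

Let $E$ be the space of continuous functions on $M$ with zero mean, and let
\[
T_\rho u=\cG\Big(\sum_ia_i\rho_i\frac{h_ie^{a_iu}}{\int_Mh_ie^{a_iu}}\Big).
\]
Then $d_\rho=\deg(\Id-T_\rho,E)$; by elliptic regularity the usual other choices of
function space give the same number. Degrees and fixed point indices will be taken on
open sets, possibly unbounded, in which the set of solutions is compact. We use their
additivity, homotopy invariance and product formula, see \cite{gd}.

In the linear coordinates
$\big(\frac1{2\pi}(\rho_1+a\rho_2),\frac2\pi(\rho_1+\rho_2)\big)$ we have
$\gamma(s)=(s,s^2)$. So $\Gamma_\bn$ lies on the parabola with vertex $n_1P_1+n_2P_2$
and leading coefficient $1/n_3$, and two distinct arcs meet in a finite set. Fix $\bn$,
put $n=|\bn|$, and fix a point
\[
\rho^0=n_1P_1+n_2P_2+n_3\gamma(s_0),\qquad s_a<s_0<4/a,
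\]
which lies on no other arc and has $\rho_1^0\notin8\pi\N$. This excludes finitely many
values of $s_0$. Let $d_+$ and $d_-$ be the degrees just above and just below $\rho^0$.
Our goal is the following formula.

\begin{proposition}\label{pr:jump}
$\displaystyle d_+-d_-=(-1)^{n_3-1}\frac{n!}{n_1!\,n_2!\,n_3!}\,b_n$.
\end{proposition}

\subsection{Fixing the normalizing constants}

Choose an open rectangle $\cR$ centered at $\rho^0$ as follows. Its closure lies in
$(0,\infty)^2$ and avoids the other arcs and the lines $\rho_1\in8\pi\N$. The arc
$\Gamma_\bn$ joins its vertical sides without touching the horizontal ones. By
Theorem~\ref{th:blow-up}, a blow-up sequence with parameters in $\overline\cR$ has
exactly $n_1$, $n_2$, $n_3$ points of mass $P_1$, $P_2$, $\gamma(s)$ respectively, with
$s_a<s<4/a$. By Lemma~\ref{le:scale} and Proposition~\ref{pr:types},
\begin{equation}\label{ratio}
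c_{2,k}\to\infty,\qquad c_{2,k}/c_{1,k}\to\theta_a(s).
\end{equation}
Let $\theta_0=\theta_a(s_0)>0$. For large $R$ define
\begin{gather*}
N(u)=(N_1(u),N_2(u))=\Big(\int_Mh_1e^{u-R},\ \int_Mh_2e^{au-\theta_0R}\Big),\\
K_Ru=\cG\big(h_1e^{u-R}+ah_2e^{au-\theta_0R}\big)=T_{N(u)}u,\qquad
K_R^0u=\cG\big(h_1e^{u-R}\big).
\end{gather*}

\begin{lemma}\label{le:fix}
For large $R$,
\[
\deg\big(\Id-K_R,\{N\in\cR\}\big)=-(d_+-d_-),\qquad
\deg\big(\Id-K^0_R,\{|N_1-8\pi n|<\pi\}\big)=b_n .
\]
\end{lemma}

\begin{proof}
Let $Z=\{(u,\rho)\in E\times\overline\cR:u=T_\rho u\}$, and define $c_1,c_2$ on $Z$ as
in \eqref{dens}. By \eqref{ratio}, the sets $Z\cap\{c_2\le C\}$ are compact. For two
functions $\psi_1,\psi_2$ of $(u,\rho)$, denote by $[\psi_1,\psi_2]$ the degree of
$(u-T_\rho u,\psi_1,\psi_2)$ on $E\times\cR$. Let $g_i=\rho_i-N_i(u)$. Then $g_1$ has
the sign of $R-c_1$, and $g_2$ has the sign of $\theta_0R-c_2$.

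\emph{Step 1.} Let $\psi=|\rho_2-\rho_2^0|-\e$ with $\e>0$ small. By additivity and the
product formula, $[\rho_1-\rho_1^0,\psi]=d_+-d_-$. The set
$Z\cap\{\rho_1=\rho_1^0,\ \psi\ge0\}$ is compact, so $g_2>0$ on it for large $R$. Hence
the zeros of $(1-t)\psi+tg_2$ on $Z\cap\{\rho_1=\rho_1^0\}$ satisfy $\psi\le0$ and
$g_2\ge0$, for all $t\in[0,1]$. They stay in a compact subset of $E\times\cR$, and so
$[\rho_1-\rho_1^0,g_2]=d_+-d_-$.

\emph{Step 2.} The set $Z\cap\{g_2=0\}$ is compact, and its elements blow up as
$R\to\infty$. Their parameters approach $\Gamma_\bn$, so they avoid the horizontal sides
of $\cR$. On the right side the limiting value of $s$ is less than $s_0$. There
\eqref{ratio} gives $c_1>R$, that is, $g_1<0$. On the left side $g_1>0$ in the same way.
The linear homotopy from $\rho_1-\rho_1^0$ to $-g_1$ is thus admissible, and
$d_+-d_-=-[g_1,g_2]$.

\emph{Step 3.} Deforming $T_\rho u$ linearly into $K_Ru$ does not change the zeros of
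$(u-T_\rho u,\rho-N(u))$. On $\{N\in\cR\}\times\cR$ we may then deform $\rho-N(u)$
linearly into $\rho-\rho^0$. Hence $[g_1,g_2]=\deg(\Id-K_R,\{N\in\cR\})$, which proves
the first formula.

For the second, take $\rho_2=0$ and $|\rho_1-8\pi n|<\pi$. Solutions with $c_1\le C$ are
compact by \eqref{fatou}. Steps 1 and 3, with the single parameter $\rho_1$ and the
single function $g_1$, identify the degree of $\Id-K_R^0$ with the jump of \eqref{CL} at
$8\pi n$.
\end{proof}

\subsection{Deforming one bubble at a time}

Let $\delta_0$ be given by Lemma~\ref{le:sep} for $C_0=2\pi n(4/a+1)+1$. Fix $\delta>0$
such that $10\delta$ is less than both $\delta_0$ and the injectivity radius. A
\emph{state} is a triple $X=(\alpha,c,I)$, where $\alpha\in[a,1]$,
$c\in[\theta_0R,\infty]$, and $I\subset(3,4/a+1)$ is an open interval. It carries the
nonlinearity
\[
F_X(u)=h_1e^{u-R}+\alpha h_2e^{\alpha u-c}.
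\]
Let $X_j=(\alpha^j,c^j,I^j)$, $j=1,\dots,n$, be states. For $u\in E$ and $\xi\in M^n$
with $d(\xi_j,\xi_l)\ge5\delta$ for $j\ne l$, let $D_j=B_{2\delta}(\xi_j)$ and
\begin{gather*}
f=F_{X_j}(u)\ \text{ on }D_j,\qquad
f=F_{X_1}(u)\ \text{ on }M\setminus\textstyle\bigcup_jD_j,\\
\sigma_j=\frac1{2\pi}\int_{D_j}f,\qquad
z_j=\exp_{\xi_j}\Big(\frac1{2\pi\sigma_j}\int_{D_j}\exp_{\xi_j}^{-1}(x)f(x)\,dV_g\Big).
\end{gather*}
The map $\mathcal T(u,\xi)=(\cG f,z_1,\dots,z_n)$ takes values in $E\times M^n$. It is
completely continuous, jointly with the parameters $\alpha^j$ and $e^{-c^j}$. We denote
by $\ind(X_1,\dots,X_n)$ its fixed point index, when defined, on the open set
$\mathcal O$ given by
\begin{equation}\label{O}
d(\xi_j,\xi_l)>5\delta\ \ (j\ne l),\qquad
\int_{M\setminus\bigcup_jB_\delta(\xi_j)}f<1,\qquad \sigma_j\in I^j\ \ (1\le j\le n).
\end{equation}

\begin{lemma}\label{le:apriori}
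Consider, for all choices of states, the fixed points of $\mathcal T$ that satisfy the
non-strict form of \eqref{O}.
\begin{itemize}
\item[(a)] For fixed $R$ they lie in a compact set.
\item[(b)] Along any sequence of them with $R\to\infty$, the first two conditions in
\eqref{O} eventually hold strictly. Along a subsequence $\sigma_j\to s_j$. If
$\alpha^j\to1$, then $s_j=4$. Otherwise $s_j$ satisfies the alternative of
Proposition~\ref{pr:types}, with exponent $\lim\alpha^j$ and $\vartheta=\lim c^j/R$.
\end{itemize}
\end{lemma}

\begin{proof}
A sequence of such fixed points satisfies \eqref{general}, and we may assume that the
centers converge to points $\bar\xi_j$. By the second condition in \eqref{O},
$S\subset\bigcup_j\overline B_\delta(\bar\xi_j)$. So \eqref{local} holds near each point
of $S$, with $c_{1,k}=R$. For fixed $R$, \eqref{fatou} gives $S=\emptyset$, and (a)
follows.

If $R\to\infty$, then $f\to0$ locally uniformly outside $S$. Since $\sigma_j\ge3$, each
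$\overline B_\delta(\bar\xi_j)$ contains a point $p_j$ of $S$, and only one by
Lemma~\ref{le:sep}. The equation $z_j=\xi_j$ gives $p_j=\bar\xi_j$ in the limit. Hence
$d(\bar\xi_j,\bar\xi_l)\ge\delta_0$, the integral in \eqref{O} tends to zero, and
$2\pi\sigma_j\to\mu(p_j)$. Lemma~\ref{le:poh} and Proposition~\ref{pr:types} complete
the proof.
\end{proof}

Consequently, for large $R$ the index is defined and constant along a path of states,
provided that (b) excludes the endpoints of the intervals as values of $s_j$.

For $\alpha\in[a,1]$ we have
$\theta_\alpha(4/\alpha)=\frac{\alpha}{2-\alpha}\ge\theta_a(4/a)>\theta_0$. So we can
fix $\e\in(0,1)$ such that
\begin{equation}\label{eps}
s_a+2\e<s_0<\frac4a-2\e,\qquad
\theta_\alpha\Big(\frac4\alpha-\e\Big)>\theta_0\quad\text{for all }\alpha\in[a,1].
\end{equation}
With $I(s)=(s-\e,s+\e)$, consider the states
\begin{gather*}
\mathsf A=(a,\theta_0R,I(4)),\qquad \mathsf B=(a,\theta_0R,I(4/a)),\qquad
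\mathsf C=(a,\theta_0R,I(s_0)),\\
\mathsf L=(1,\infty,I(4)).
\end{gather*}

\begin{lemma}\label{le:moves}
Let $R$ be large and let each $X_j$ be one of these four states. Replacing one entry
$\mathsf A$ or $\mathsf B$ by $\mathsf L$ does not change $\ind(X_1,\dots,X_n)$.
Replacing one entry $\mathsf C$ by $\mathsf B$ changes its sign.
\end{lemma}

\begin{proof}
For $\alpha=a$ and $\vartheta\ge\theta_0$, Proposition~\ref{pr:types} allows only
\begin{equation}\label{allowed}
s\in\{4\}\cup[s_0,4/a].
\end{equation}
It allows only $s\in\{4,s_0,4/a\}$ if $\vartheta=\theta_0$, and only $s=4$ if
$\vartheta=\infty$.

\emph{From $\mathsf A$ to $\mathsf L$.} Increase $c$ to $\infty$. By \eqref{allowed} the
values $4\pm\e$ are excluded. For $c=\infty$ the value of $\alpha$ is irrelevant.

\emph{From $\mathsf B$ to $\mathsf L$.} Follow the path $(\alpha,\theta_0R,I(4/\alpha))$
for $a\le\alpha\le1$. The value $4/\alpha+\e$ never occurs. The value $4/\alpha-\e$ does
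not occur for $\alpha=1$. For $\alpha<1$ it does not fit (ii) or (iv), and (i) and (iii)
require $\theta_\alpha(s)\le\theta_0$, against \eqref{eps}. Once $\alpha=1$, increase
$c$ to $\infty$; here only $s=4$ is possible.

\emph{From $\mathsf C$ to $\mathsf B$.} Consider the states
$\big(a,c,(s_0-\e,4/a+\e)\big)$. By \eqref{allowed} the index is independent of
$c\in[\theta_0R,\infty]$. For $c=\infty$ there are no fixed points, so it is zero. For
$c=\theta_0R$ it is, by additivity, the sum of the indices with $\mathsf C$ and with
$\mathsf B$ in that entry.
\end{proof}

It remains to forget the labels. Exponents on states denote repeated entries.

\begin{lemma}\label{le:labels}
For large $R$,
\[
\ind(\mathsf A^{n_1},\mathsf B^{n_2},\mathsf C^{n_3})
=n_1!\,n_2!\,n_3!\,\deg\big(\Id-K_R,\{N\in\cR\}\big),\qquad
\ind(\mathsf L^n)=n!\,b_n .
\]
\end{lemma}

\begin{proof}
In the first case $f$ does not depend on $\xi$, and
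$\mathcal T(u,\xi)=(K_Ru,z(u,\xi))$. Let $Z_R$ be the compact set of fixed points of
$K_R$ with $N(u)\in\cR$. For fixed points of $\mathcal T$ in $\mathcal O$,
Lemma~\ref{le:apriori} and its proof give $N(u)\to\rho^0$ as $R\to\infty$. So
$u\in Z_R$ for large $R$.

Conversely, the elements of $Z_R$ blow up as $R\to\infty$, with $s=s_0$ by
\eqref{ratio}. Take $R$ large and $u$ in a small neighborhood $\mathcal U$ of $Z_R$.
Then $f$ is as close as we wish, in the weak topology, to a measure
$\sum_l2\pi s_l\delta_{p_l}$. Here the $n$ points $p_l$ are $\delta_0$-separated, and
$s_l$ takes the values $4$, $4/a$, $s_0$ exactly $n_1$, $n_2$, $n_3$ times.

There are $n_1!\,n_2!\,n_3!$ orderings of these points with $s_j\in I^j$ for all $j$.
For each of them, \eqref{O} holds on the cell $\prod_j\overline B_{\delta/2}(p_j)$, and
$z(u,\cdot)$ maps the cell close to its center. Every fixed point $\xi$ of $z(u,\cdot)$
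satisfying \eqref{O} lies in one of these cells. Indeed, by \eqref{O} each $p_l$ is
within $3\delta/2$ of some $\xi_j$. This correspondence is one-to-one because
$\delta_0>10\delta$. Then $z_j$ is close to $p_l$, and $\sigma_j$ is close to $s_l$.

By the Sard--Smale theorem we can add to $K_R$ a small element of $E$, so that it has
finitely many fixed points in $\mathcal U$, all nondegenerate. This changes neither
index. Over a neighborhood of each such fixed point, $z$ is admissibly homotopic to a
constant on each cell. By the product formula each cell contributes the local index of
that fixed point. Summing gives the first formula.

The same argument applies to $K_R^0$, whose fixed points with $|N_1-8\pi n|<\pi$ blow up
at $n$ points of mass $8\pi$. All $n!$ orderings are now allowed, and
Lemma~\ref{le:fix} gives the second formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:jump}]
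By Lemmas~\ref{le:fix}, \ref{le:labels} and~\ref{le:moves},
\[
-n_1!\,n_2!\,n_3!\,(d_+-d_-)=\ind(\mathsf A^{n_1},\mathsf B^{n_2},\mathsf C^{n_3})
=(-1)^{n_3}\ind(\mathsf L^n)=(-1)^{n_3}n!\,b_n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
Both sides of \eqref{degree} are constant near $\rho$. So we may assume that no point of
$\{\rho_1\}\times[0,\rho_2]$ lies on two arcs. Start from \eqref{CL} at $(\rho_1,0)$ and
apply Proposition~\ref{pr:jump} at each crossing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $s=s_0$ be as above. Since $d_+\ne d_-$, solutions are unbounded for parameters in
any neighborhood of $\rho^0$. This gives a blow-up sequence with $\rho_k\to\rho^0$, and
it has the stated masses. The finitely many remaining values of $s$ follow by
approximation and a diagonal argument. The atoms of the limit measures cannot merge in
this process, by Lemma~\ref{le:sep}.
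\end{proof}

\section{Variational analysis}\label{sec:var}

We use the barycenter method of Djadli and Malchiodi \cite{dm,dja} and, in positive
genus, the retraction onto a curve from \cite{bdm}. Two changes are needed. A point is
counted only if its mass vector lies outside $\cC$, and the bubbles in the test
functions may carry different mass vectors. Both are easier to arrange for the dual
functional of \cite{sw,ri-su}; entropy duality is also combined with barycenters in
\cite{ahwz}.

Let $\rho$ be as in Theorem~\ref{th:exist}, let $n=n(\rho)$, and take $m^j$ as in
\eqref{split}. For $t<1$ close to $1$ the vectors $tm^j$ are still outside $\cC$, so
$n(t\rho)=n$. By Theorem~\ref{th:comp} it is enough to find solutions for parameters
arbitrarily close to $\rho$. Replacing $\rho,m^j$ by $t\rho,tm^j$, we may thus assume
\begin{equation}\label{kappa}
n(\kappa\rho)=n(\rho)=n\qquad\text{for some }\kappa>1 .
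\end{equation}
We also fix $\kappa'\in(1,\kappa)$.

\subsection{A localized Moser--Trudinger inequality}

We need only the subcritical case of the inequality in \cite{sw,ri-su}, see also
\cite[Section~3.1]{jy}: \emph{if $m\in(0,\infty)^2$ satisfies the three inequalities in
\eqref{C} strictly, then $J_m$ is bounded below.} If $n=0$ this applies to
$m=\kappa'\rho$. Then $J_\rho$ is coercive and has a minimizer. So we assume $n\ge1$.

Let $\mathcal D$ be the set of pairs $f=(f_1,f_2)$ of nonnegative $L^2$ functions with
$\int_Mf=\rho$, with the $L^2$ topology. Put $\hat f=f_1+af_2$ and
\[
\mathcal L(u,f)=\frac12\int_M|\nabla u|^2-\int_Mu\hat f
+\sum_i\int_Mf_i\log\frac{f_i}{\rho_ih_i}.
\]
The minimum over $f$ is $J_\rho(u)$, attained at
$f[u]=(\rho_ih_ie^{a_iu}/\int_Mh_ie^{a_iu})_{i=1,2}$. The minimum over
$u\in\mathring H^1(M)$ is attained at $\cG\hat f$ and equals
\[
\cF(f)=\sum_i\int_Mf_i\log\frac{f_i}{\rho_ih_i}
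-\frac12\iint G(x,y)\hat f(x)\hat f(y).
\]
Since $\mathcal L$ is convex in $f$, it follows that for $0\le t\le1$
\begin{equation}\label{dual}
\cF(f[u])\le J_\rho(u),\qquad J_\rho(\cG\hat f)\le\cF(f),\qquad
\cF\big((1-t)f+tf[\cG\hat f]\big)\le\cF(f).
\end{equation}

\begin{proposition}\label{pr:mt}
For every $r>0$ there is $L>0$ with the following property. If $f\in\mathcal D$ and
$\cF(f)\le-L$, then $\kappa\int_{B_r(x)}f\notin\cC$ for some $x\in M$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $f=f^k$ with $\cF(f^k)\to-\infty$ and
$\kappa\int_{B_r(x)}f^k\in\cC$ for all $x$. Let $\mu=(\mu_1,\mu_2)$ be its weak limit.
The set $\cC$ is closed and convex, and it contains the projections of its points on the
axes. So it contains every nonnegative vector below one of its points. In particular
$\kappa\mu(p)\in\cC$ for all $p$.

Let $\mathcal E(D)=\sum_i\int_Df_i\log(1+f_i)$ and $\eta=1-1/\kappa'$. Consider the
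finitely many points $p$ with $\hat\mu(p)\ge\eta$. For each, choose a vector
$m^p>\kappa'\mu(p)$ that satisfies the inequalities in \eqref{C} strictly. Then choose
disjoint balls $D_p$ centered at these points, with $\kappa'\int_{D_p}f^k<m^p$ for large
$k$. Add nonnegative constants to the components of $\kappa'f\mathbf 1_{D_p}$ so that
the masses become $m^p$. By the second inequality in \eqref{dual}, the dual functional
with parameter $m^p$ is bounded below. As $\cG$ annihilates constants, we obtain
\begin{equation}\label{near}
\frac12\iint_{D_p\times D_p}G\hat f\hat f\le\frac1{\kappa'}\mathcal E(D_p)+C .
\end{equation}

Now consider pairs $(x,y)\notin\bigcup_pD_p\times D_p$, and fix $r'>0$ small. Pairs with
$d(x,y)\ge r'$ contribute $O(1)$. For the others, $x$ lies outside the concentric balls
of half the radius, where all atoms of $\hat\mu$ are less than $\eta$. By compactness,
$\int_{B_{r'}(x)}\hat f^k\le\eta$ for all such $x$, if $r'$ is small and $k$ is large.
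We have
\[
G(x,y)\le C+\log\frac1{d(x,y)}\le C+\log(1+\hat f(x))+\frac1{(1+\hat f(x))\,d(x,y)} .
\]
So these pairs contribute at most
$\eta\int_M\hat f\log(1+\hat f)+C\le\eta\,\mathcal E(M)+C$. Together with \eqref{near}
this gives
\[
\cF(f^k)\ge\Big(1-\frac1{\kappa'}-\eta\Big)\mathcal E(M)-C=-C,
\]
a contradiction.
\end{proof}

Let $M_n$ be the space of probability measures on $M$ supported in at most $n$ points.
There is a continuous retraction $\Pi$ onto $M_n$, defined on the probability measures
whose Kantorovich--Rubinstein distance from $M_n$ is small enough \cite{bjmr}. Fix $r$
small, and let $L$ be given by Proposition~\ref{pr:mt}. For $\cF(f)\le-L$, let $\Psi(f)$
be the probability measure with density proportional to
\[
x\longmapsto\operatorname{dist}\Big(\kappa\int_{B_r(x)}f,\ \cC\Big).
\]
It is well defined and depends continuously on $f$. By \eqref{kappa}, the set where this
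density is positive cannot contain $n+1$ points at mutual distance at least $2r$. Hence
$\Psi(f)$ is within $2r$ of $M_n$, and we have a continuous map
\[
\Pi\circ\Psi:\{\cF\le-L\}\to M_n .
\]

\subsection{The min-max argument}

We write the points of an $n$-fold join as $y=(t_j,p_j)_{j=1}^n$, where $t_j\geq0$,
$\sum_jt_j=1$, and $p_j$ is ignored if $t_j=0$. If $M$ has positive genus, take a
nonseparating simple closed curve $\ell$. It is a retract of $M$. We let $Y$ be the
$n$-fold join of $\ell$, so $Y\cong S^{2n-1}$. If $M$ is a sphere, let $H$ be the group
of permutations fixing $(m^1,\dots,m^n)$, so that $n!/|H|$ is odd. We let $Y$ be the
$n$-fold join of $M$ divided by $H$, so $Y\cong S^{3n-1}/H$. In both cases define
\[
\iota:Y\to M_n,\qquad \iota(y)=\sum_jt_j\delta_{p_j}.
\]

\begin{lemma}\label{le:top}
The map $\iota$ is not homotopic to a constant.
\end{lemma}

\begin{proof}
In positive genus, $M_n$ retracts onto the corresponding space $\ell_n$ by push-forward.
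So it is enough to consider $\iota:Y\to\ell_n$. Near a measure $\sigma$ with $n$
distinct atoms, $\ell_n$ is a $(2n-1)$-manifold and $\iota$ is a covering with $n!$
sheets. The sheets are exchanged by the permutations of coordinates on
$S^{2n-1}\subset\mathbb C^n$, which preserve orientation. So the fundamental class of
$Y$ has image $\pm n!\neq0$ in
$H_{2n-1}(\ell_n,\ell_n\setminus\{\sigma\})\cong\mathbb Z$.

For the sphere, $H$ acts linearly on $S^{3n-1}$, and freely outside a set of codimension
at least three. Thus $Y$ is a closed pseudomanifold and has a fundamental class modulo
$2$. Near a measure $\sigma$ with $n$ distinct atoms, $\iota$ is a covering with
$n!/|H|$ sheets. This number is odd, so the class has nonzero image in
$H_{3n-1}(M_n,M_n\setminus\{\sigma\};\mathbb Z_2)$.
\end{proof}

\begin{proposition}\label{pr:test}
If $r$ is small enough, there is a continuous map $\Phi:Y\to\{\cF\le-L-2\}$ such that
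$\Pi\circ\Psi\circ\Phi$ is homotopic to $\iota$.
\end{proposition}

\begin{proof}
If $m^j$ violates the first or the second inequality in \eqref{C}, replace it by its
projection on the corresponding axis, treating equal vectors alike. After this,
\[
q_j:=\frac1{4\pi}(m_1^j+am_2^j)^2-2(m^j_1+m^j_2)>0\qquad\text{for all }j .
\]
For $\lambda>0$ let $\omega_{p,t}$ be the uniform probability density on the ball with
center $p$ and radius $2e^{-\lambda t}\operatorname{diam}M$. Note that
$\omega_{p,0}\equiv1$. Hence
\[
\Phi(y)=\sum_jm^j\omega_{p_j,t_j}+\Big(\rho-\sum_jm^j\Big)
\]
defines a continuous map $Y\to\mathcal D$. We have
\[
\int_M\omega_{p,t}\log\omega_{p,t}\le2\lambda t+C,\qquad
\iint G\,\omega_{p,t}\,\omega_{p,t}\ge\frac{\lambda t}{2\pi}-C .
\]
The entropy is convex, and the cross terms in the energy are bounded below because $G$
is. Therefore
\[
\cF(\Phi(y))\le-\lambda\sum_jt_jq_j+C\le-L-2
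\]
for large $\lambda$, uniformly in $y$.

Suppose that $d(x,p_j)\ge2\sqrt r$ for all $j$ with $t_j>0$. Then $B_r(x)$ misses those
of the above balls whose radius is at most $\sqrt r$, and the remaining densities are at
most $C/r$. So the components of $\int_{B_r(x)}\Phi(y)$ are at most $Cr$, with $C$
independent of $\lambda$. For small $r$ this gives $\kappa\int_{B_r(x)}\Phi(y)\in\cC$.
Thus every convex combination of $\Psi(\Phi(y))$ and $\iota(y)$ is supported within
$2\sqrt r$ of at most $n$ points. Applying $\Pi$ to these combinations gives the
homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Let $\varphi(y)=\cG\widehat{\Phi(y)}$. By \eqref{dual}, $J_\rho\circ\varphi\le-L-2$. Let
$\mathcal H$ be the set of continuous maps from the cone over $Y$ to $\mathring H^1(M)$
that equal $\varphi$ on $Y$. It is nonempty, and we claim that
\begin{equation}\label{level}
\max J_\rho\circ\psi>-L\qquad\text{for all }\psi\in\mathcal H .
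\end{equation}
If this fails for some $\psi$, the first inequality in \eqref{dual} shows that
$\Pi\circ\Psi\circ f[\psi]$ is defined on the cone. So $\Pi\circ\Psi\circ f[\varphi]$ is
homotopic to a constant. By the third inequality in \eqref{dual}, $f[\varphi]$ and
$\Phi$ are homotopic within $\{\cF\le-L\}$. By Proposition~\ref{pr:test}, $\iota$ is
then homotopic to a constant, against Lemma~\ref{le:top}.

The functionals
\[
\frac1tJ_{t\rho}(u)=J_\rho(u)+\frac12\Big(\frac1t-1\Big)\int_M|\nabla u|^2
\]
are nonincreasing in $t$. For $t\le1$ close to $1$, their min-max values over
$\mathcal H$ are at least $-L$ by \eqref{level}, while they are at most $-L-1$ on the
compact set $\varphi(Y)$. Struwe's monotonicity argument \cite{struwe,djlw} gives a
bounded Palais--Smale sequence for each such $t$ at which the min-max value is
differentiable, hence for almost every such $t$. The map $u\mapsto e^{a_iu}$ is compact
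from $\mathring H^1(M)$ to $L^2(M)$, so a subsequence converges to a solution of
\eqref{eq} with parameter $t\rho$. Letting $t\to1$ and using Theorem~\ref{th:comp}
completes the proof.
\end{proof}

\end{document}
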